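\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcounter{example}
\newenvironment{example}{\refstepcounter{example}\par\medskip\noindent\textbf{Example~\theexample.}}{\hfill$\triangle$\par\medskip}

\newcommand{\sysT}{\mathbb{T}}
\newcommand{\mt}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Completeness of quantum models for resource-based type theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tensor logic $\sysT$ of Sundaram and Lackey is meant to type check conversions of quantum resources, but its completeness theorem concerns abstract monoids. This leaves open whether actual quantum resources obey laws that the logic cannot prove. In this work, we prove completeness with respect to bipartite pure entangled states, for $\sysT$ extended by free disposal and any finite set of conversion rules that strictly decrease a weight. Given finitely many unprovable inferences, we construct states for which every rule is a deterministic LOCC conversion, while each of those inferences succeeds with arbitrarily small probability. This determines all finite patterns of irreversible and impossible conversions among tensor products of such states, and shows that deciding their laws is PSPACE-complete. In particular, every numerical semigroup is the set of $n$ for which $n$ copies of one state convert to $n$ copies of another. We also prove completeness for coherence and for classical athermality, and treat reversible rules under a normality hypothesis.
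\end{abstract}

\tableofcontents

\section{Introduction}

A type checker for quantum resources starts from a list of conversions that are declared possible, and accepts those that follow from the list. When it rejects a conversion, we would like physics to be the reason: there should be states that support every declared conversion and fail to support the rejected one. It is not evident that such states exist. Entanglement is governed by numerical inequalities, and these might link conversions in ways that no rule of the logic reflects.

Resource theories have been axiomatized as symmetric monoidal categories \cite{CFS} and as ordered commutative monoids \cite{Fritz}. Sundaram and Lackey \cite{SL} gave a sequent calculus $\sysT$ for this setting, and proved it sound and complete for a semantics in ordered commutative monoids. Their countermodel is the free monoid, which is built from the syntax. They describe entanglement and coherence by adding axioms to $\sysT$, and leave the semantics of these \emph{polynomial systems} for later work. Here we show that countermodels for polynomial systems can be found among the quantum states themselves.

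\paragraph{The deductive system.} We add to $\sysT$ a finite set $R$ of conversion rules $A\vdash B$, together with disposal $P\vdash\mt$ of each atom. We call $R$ \emph{dissipative} if some nonnegative additive weight strictly decreases along every rule. As we will see, these are exactly the rule sets that can be realized by irreversible conversions of pure entangled states. The syntax is given in Section~\ref{sec:syntax}. In Section~\ref{sec:seq} we label the atoms in such a way that a balanced count of labels already forces the existence of a proof. In Section~\ref{sec:alg} we record these counts in generating functions.

\begin{example}\label{ex:intro}
Take the rules $P^{\otimes3}\vdash Q^{\otimes3}$ and $P^{\otimes5}\vdash Q^{\otimes5}$. They prove $P^{\otimes n}\vdash Q^{\otimes n}$ for every $n$ other than $1,2,4,7$. Our theorem supplies pure states $\psi,\phi$ such that $\psi^{\otimes n}$ converts to $\phi^{\otimes n}$ with certainty for all these $n$, while for $n=1,2,4,7$ every protocol fails with probability at least $0.99$.
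\end{example}

The generating functions lead to two physical semantics.

\paragraph{1. Entanglement semantics.} Atoms denote bipartite pure states, and $\vdash$ denotes conversion by local operations and classical communication (LOCC). Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:ent}, states that any finite part of a dissipative system is reproduced exactly by one assignment of states. The same holds for pure-state coherence. Once rules may be reversible, entanglement obeys two further laws, conservation and cancellation. In Section~\ref{sec:rev} we show that these restore completeness whenever the reversible rules present a normal monoid.

\paragraph{2. Thermodynamic semantics.} Atoms denote classical states paired with Gibbs states, and $\vdash$ denotes conversion by a Gibbs-preserving stochastic map. This is also Blackwell's order on binary experiments. In Section~\ref{sec:thermo} we prove it complete for dissipative systems.

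\paragraph{Related Work \& Future Directions.} Tensor logic with axioms corresponds to Petri nets, and its completeness for abstract models is classical \cite{MM}. Completeness of concrete linear models is known for \emph{equations between} string diagrams \cite{HHP,Selinger}. Our question concerns the \emph{existence} of a conversion, which those models do not constrain.

For entanglement, particular patterns of conversions have been found one at a time. Jonathan and Plenio \cite{JP} discovered catalysis. Bandyopadhyay, Roychowdhury and Sen \cite{BRS} studied conversions that need several copies, and Duan, Feng, Li and Ying \cite{DFLY} showed that the number needed is unbounded. Closest to Example~\ref{ex:intro}, Leung and Smolin \cite{LS} found by numerical search states that convert in two copies but not in three. Aubrun and Nechita \cite{AN} give related examples for stochastic domination. Another line of work gives entropic conditions for the existence of some catalyst, or for conversion of all sufficiently many copies \cite{Turgut,MPST,FFHT,Verhagen}. Those conditions do not say which sets of catalysts or copy numbers can occur. We know of no earlier theorem that realizes all consistent patterns.

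Our proof uses three existing ideas. The first is that counting suffices for reachability in acyclic Petri nets \cite{Murata}. The second is the existence of digraphs of large girth in which every small set is dominated, which Anbalagan et al.\ \cite{AHLNVW} derived from a theorem of Haight \cite{Haight}. The third is to study majorization through the distribution of log-probabilities, as in \cite{AN}.

Some questions remain. We do not know whether normality can be dropped in Section~\ref{sec:rev}. Our bounds on Schmidt ranks are towers of exponentials, and we have not tried to reduce them. Finally, our results concern exact target states, and make no claim about approximate conversion.

\section{The syntax of polynomial systems}\label{sec:syntax}

Fix a finite set $\Phi$ of atoms. Terms are built from atoms and $\mt$ using $\otimes$. Antecedents are finite multisets of terms. The logic $\sysT$ has the axioms $P\vdash P$ and $\vdash\mt$, and the rules
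\[
\frac{\Gamma\vdash B\quad \Delta,B\vdash A}{\Gamma,\Delta\vdash A}\qquad
\frac{\Gamma\vdash A}{\Gamma,\mt\vdash A}\qquad
\frac{\Gamma,A,B\vdash C}{\Gamma,A\otimes B\vdash C}\qquad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}.
\]
An inference is provable in $\sysT$ exactly when its two sides contain the same multiset of atoms \cite[Corollary 8]{SL}. We therefore identify terms and antecedents with vectors in $\N^\Phi$, where $0\in\N$. Then $\otimes$ is addition and $\mt$ is $0$. We write $\|u\|$ for the number of atoms in $u$, and compare vectors and multisets componentwise.

For a set $R$ of pairs $(a,b)$ of terms, the system $\sysT[R]$ has the additional axioms $a\vdash b$. The system $\sysT[R,\overline\Phi]$ also has $P\vdash\mt$ for each $P\in\Phi$. We write $u\vdash_R v$ for provability in $\sysT[R,\overline\Phi]$. An \emph{$R$-chain} is a finite sequence of steps $a+c\mapsto b+c$ with $(a,b)\in R$ and $c\in\N^\Phi$. The next lemma is the usual translation into Petri nets.

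\begin{lemma}\label{lem:chain}
The inference $u\vdash v$ is provable in $\sysT[R]$ if and only if an $R$-chain leads from $u$ to $v$. We have $u\vdash_R v$ if and only if an $R$-chain leads from $u$ to some $v'\ge v$.
\end{lemma}
\begin{proof}
Being joined by a chain is a reflexive and transitive relation that contains $R$ and is compatible with addition. Hence it contains the axioms and is preserved by the rules. Conversely, each step is proved by tensoring an axiom with $c\vdash c$, and steps are joined by cuts. For the second claim, apply the first with the disposal axioms included. Disposal steps can be postponed to the end, since extra atoms never prevent a step.
\end{proof}

\begin{definition}
A finite set $R$ is \emph{dissipative} if there is an additive map $w:\N^\Phi\to\N$ with $w(a)>w(b)$ for every $(a,b)\in R$.
\end{definition}

Replacing $w(u)$ by $nw(u)+\|u\|$ for large $n$, we can arrange that $w(P)\ge1$ for every atom.

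By a \emph{resource theory} we mean a commutative monoid with a compatible preorder $\to$, in which every element converts to the unit. Given elements $p_P$ for $P\in\Phi$, we write $p^u=\bigotimes_P p_P^{\otimes u(P)}$. These elements form a \emph{model} of $R$ if $p^a\to p^b$ for all $(a,b)\in R$. Lemma~\ref{lem:chain} gives soundness at once: in any model, $u\vdash_R v$ implies $p^u\to p^v$.

\section{The sequentialization theorem}\label{sec:seq}

Counting the atoms consumed and produced does not decide provability. The rule $X\otimes C\vdash Y\otimes C$ has the net effect of $X\vdash Y$, because the count lets the rule use its own output as input. We will color atoms so that such circular use requires many steps.

Let $h:V^d\to V$ be a function. A \emph{cycle} of length $q\ge1$ is a sequence $(c^1,j_1),\dots,(c^q,j_q)$ in $V^d\times\{1,\dots,d\}$ such that
\[
c^i_{j_i}=h(c^{i+1})\quad\text{for }i=1,\dots,q,\qquad\text{where }c^{q+1}=c^1.
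\]
The following lemma is equivalent to the existence of the digraphs in \cite{AHLNVW}. We include a direct proof, which adapts the familiar method of raising girth by covers modulo two.

\begin{lemma}\label{lem:girth}
For all $d\ge1$ and $K\ge0$ there are a finite nonempty set $V$ and a function $h:V^d\to V$ with no cycle of length at most $K$.
\end{lemma}
\begin{proof}
We induct on $K$, starting with a one-point set. Suppose $(V,h)$ has no cycle of length less than $K$, and let $\Omega$ be its finite set of cycles of length $K$. The tuples in such a cycle are distinct: if $c^i=c^{i'}$ with $i<i'$, then entries $i,\dots,i'-1$ form a shorter cycle.

Put $V'=V\times(\Z/2)^\Omega$, and define $h'((c_1,\xi_1),\dots,(c_d,\xi_d))=(h(c),\xi)$ as follows. For $\omega=(c^i,j_i)_{i=1}^K\in\Omega$, let
\[
\xi(\omega)=\begin{cases}
\xi_{j_1}(\omega)+1&\text{if }c=c^1,\\
\xi_{j_i}(\omega)&\text{if }c=c^i\text{ with }i>1,\\
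0&\text{otherwise.}
\end{cases}
\]
A cycle of $h'$ of length at most $K$ projects to a cycle of $h$ of the same length, and hence to some $\omega\in\Omega$. Let $\epsilon_i$ be the $\omega$-coordinate of the value of $h'$ on its $i$th tuple, with indices modulo $K$. The cycle condition gives $\epsilon_1=\epsilon_2+1$, and $\epsilon_i=\epsilon_{i+1}$ for $1<i\le K$. Summing these equations gives $0=1$ in $\Z/2$, a contradiction.
\end{proof}

Now fix a finite set $R$ and an integer $K\ge1$. Choose $d\ge1$ with $\|a\|,\|b\|\le d$ for all $(a,b)\in R$, and take $(V,h)$ from Lemma~\ref{lem:girth}. A \emph{token} is an element of $\Phi\times\{0,\dots,K\}\times V$. Its coordinates are its \emph{type}, \emph{level} and \emph{color}. For a multiset $y$ of tokens, $|y|\in\N^\Phi$ is the sum of their types. When $y$ has between $1$ and $d$ tokens, we fix a tuple $c(y)\in V^d$ in which every color of $y$ appears.

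\begin{definition}
Let $(a,b)\in R$, and let $y$ be a nonempty multiset of tokens with $|y|\le b$. Let $\lambda$ be the highest level in $y$. The associated \emph{move} is the pair $(x,y)$, where
\begin{itemize}
\item if $\lambda=0$, then $x$ is empty; and
\item if $\lambda\ge1$, then $x$ is the multiset with $|x|=a$ whose tokens all have level $\lambda-1$ and color $h(c(y))$.
\end{itemize}
\end{definition}

We think of a move as consuming $x$ and producing $y$. Tokens of level $0$ are produced for free, but they cannot influence level $K$ within $K$ moves.

\begin{theorem}[Sequentialization]\label{thm:seq}
Let $s,t$ be finite multisets of tokens, with every token of $t$ at level $K$. Suppose that $m\le K$ moves $(x_i,y_i)$, not necessarily distinct, satisfy
\begin{equation}\label{eq:balance}
s+y_1+\dots+y_m=t+x_1+\dots+x_m.
\end{equation}
Then $|s|\vdash_R|t|$.
\end{theorem}
\begin{proof}
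Draw an arc from $i$ to $j$ when $y_i$ and $x_j$ share a token, allowing $i=j$. In that case $h(c(y_j))$ is an entry of $c(y_i)$. A directed cycle of arcs would thus give a cycle of $h$ of length at most $K$. So there is none, and we may renumber the moves so that every arc from $i$ to $j$ has $i<j$.

Put $s_j=s+\sum_{i\le j}(y_i-x_i)$, so that $s_0=s$ and $s_m=t$. By \eqref{eq:balance},
\[
s_{j-1}-x_j=t+\sum_{i>j}x_i-\sum_{i\ge j}y_i.
\]
A token of $x_j$ occurs in no $y_i$ with $i\ge j$, so the right side is nonnegative at every such token. By induction on $j$, we get $x_j\le s_{j-1}$ and $s_j\ge0$.

Let $r_j$ be the part of $s_j$ at levels $j$ and above. Then $r_0=s$, and $r_m=t$ because $m\le K$. It suffices to prove $|r_{j-1}|\vdash_R|r_j|$ for $1\le j\le m$.

If $y_j$ has no token at level $j$ or above, then $r_j\le r_{j-1}$ and we use disposal. Otherwise the highest level in $y_j$ is at least $j\ge1$. Let $(a,b)$ be the rule of this move. Then $|x_j|=a$, and all tokens of $x_j$ have level at least $j-1$, so $x_j\le r_{j-1}$. Also $r_j\le r_{j-1}-x_j+y_j$. Hence $a\le|r_{j-1}|$ and $|r_j|\le|r_{j-1}|-a+b$. One use of the rule, followed by disposal, gives the inference.
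\end{proof}

\section{Algebraic Semantics}\label{sec:alg}

Let $\mathcal G$ be the multiplicative monoid of polynomials in $z$ with coefficients in $\N$ and constant term $1$. We write $f_k$ for the coefficient of $z^k$ in $f$. Write $f\gg f'$ if $f_k>f'_k$ for every $k\ge1$ with $f'_k>0$.

In this section we interpret atoms in $\mathcal G$. Each rule will hold with the help of one extra factor $g$, while even $K$ such factors will not help an unprovable inference.

\begin{theorem}\label{thm:alg}
Let $R$ be finite and $K\ge1$. There are $g\in\mathcal G$ and $e_P\in\mathcal G$, for $P\in\Phi$, such that the products $e^u=\prod_P e_P^{u(P)}$ satisfy the following.
\begin{enumerate}
\item For every $(a,b)\in R$ we have $e^ag\gg e^b$.
\item If $\|u\|,\|v\|\le K$ and $u\nvdash_R v$, then there is $k\ge1$ with $(e^v)_k>0$ and $(e^ug^m)_k=0$ for all $0\le m\le K$.
\end{enumerate}
\end{theorem}
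\begin{proof}
Take the tokens and moves of Section~\ref{sec:seq}. List the tokens as $\tau_0,\tau_1,\dots$ in order of nondecreasing level. Put $\beta=K(d+1)+1$ and $N(\tau_i)=\beta^i$, and extend $N$ additively to multisets. By uniqueness of base-$\beta$ expansions, $N$ is injective on multisets with fewer than $\beta$ tokens.

Every move has $N(y)>N(x)$. Indeed, let $\tau_i$ be a token of highest level in $y$. Then $x$ has at most $d<\beta$ tokens, all listed before $\tau_i$, so $N(x)<\beta^i\le N(y)$. There are finitely many moves, so the following polynomials lie in $\mathcal G$:
\[
e_P=1+\sum_{\tau\text{ of type }P}z^{N(\tau)},\qquad
g=1+\Lambda\sum_{\text{moves }(x,y)}z^{N(y)-N(x)}.
\]
Here $\Lambda$ is a positive integer exceeding $e^b(1)$ for every $(a,b)\in R$. The exponents occurring in $e^u$ are exactly the numbers $N(s)$ with $|s|\le u$.

For (1), suppose $k\ge1$ and $(e^b)_k>0$. Then $k=N(y)$ for a nonempty $y$ with $|y|\le b$. Let $(x,y)$ be the move associated with $(a,b)$ and $y$. As $|x|\le a$, the exponent $N(x)$ occurs in $e^a$. Therefore $(e^ag)_k\ge\Lambda>(e^b)_k$.

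For (2), note that $v\ne0$. Choose $t$ with $|t|=v$ and all tokens at level $K$, and put $k=N(t)$. Then $k\ge1$ and $(e^v)_k>0$. Suppose $(e^ug^m)_k>0$ for some $m\le K$. Then
\[
N(t)=N(s)+\sum_i\bigl(N(y_i)-N(x_i)\bigr)
\]
for some $s$ with $|s|\le u$ and at most $K$ moves. The multisets $s+\sum y_i$ and $t+\sum x_i$ have the same value under $N$, and each has at most $K+Kd<\beta$ tokens. So they are equal. Theorem~\ref{thm:seq} gives $|s|\vdash_R v$, and hence $u\vdash_R v$, a contradiction.
\end{proof}

\section{Entanglement Semantics}\label{sec:ent}

Up to local isometries, a bipartite pure state of finite Schmidt rank is a finite multiset $p$ of positive numbers with sum $1$, its squared Schmidt coefficients. The tensor product is the multiset of pairwise products. For any finite multiset $p$ of positive numbers and $r\ge0$, let $E_r(p)$ be the sum left after deleting its $r$ largest entries. Adding entries to $p$ never decreases $E_r(p)$. We use three standard facts.
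\begin{itemize}
\item (Nielsen \cite{Nielsen}) There is a deterministic LOCC conversion $p\to q$ if and only if $E_r(p)\ge E_r(q)$ for all $r$.
\item (Vidal \cite{Vidal}) The largest probability of obtaining $q$ from $p$ by LOCC is the minimum of $E_r(p)/E_r(q)$ over those $r$ with $E_r(q)>0$.
\item (Strict Schur concavity \cite{MOA}) If $p\to q$, then the Shannon entropies satisfy $H(p)\ge H(q)$, with equality only if $p=q$.
\end{itemize}
These states form a resource theory, whose models we call \emph{entanglement models}.

Let $M\ge2$ be an integer. For $f\in\mathcal G$, let $\mu(f)$ be the multiset with $f_kM^{2k}$ entries equal to $M^{-3k}$, for each $k\ge0$. Its sum is $f(1/M)$, which tends to $1$ as $M\to\infty$. Let $\pi(f)$ be the state obtained by dividing each entry by this sum. Multiplying out gives
\[
\pi(ff')=\pi(f)\otimes\pi(f').
\]

\begin{lemma}\label{lem:states}
Let $f,f'\in\mathcal G$.
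\begin{enumerate}
\item If $f\gg f'$, then $\pi(f)\to\pi(f')$ for all sufficiently large $M$.
\item Fix $k\ge1$ and put $r=M^{2k-1}$. Then $\lim_{M\to\infty}M^kE_r(\pi(f))=f_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $M$ so large that $f(1/M)\le1+1/f'(1)$. We only need to check Nielsen's inequality when $r\ge1$ and $\mu(f')$ has more than $r$ entries. The entry $1$ occurs just once, so the $(r+1)$st largest entry of $\mu(f')$ is $M^{-3k}$ for some $k\ge1$ with $f'_k>0$. Thus
\[
E_r(\mu(f'))\le\sum_{j\ge k}f'_jM^{-j}\le f'(1)M^{-k}.
\]
Since $f\gg f'$, the multiset $\mu(f)$ contains $\mu(f')$ together with $M^{2k}$ further entries equal to $M^{-3k}$. Adding these entries to $\mu(f')$ leaves the sum of the $r$ largest unchanged, and so raises $E_r$ by $M^{-k}$. Therefore
\[
E_r(\mu(f))\ge E_r(\mu(f'))+M^{-k}\ge\Bigl(1+\frac1{f'(1)}\Bigr)E_r(\mu(f')).
\]
Dividing by $f(1/M)$ gives $E_r(\pi(f))\ge E_r(\mu(f'))\ge E_r(\pi(f'))$.

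For (2), let $M\ge f(1)$. At most $f(1)M^{2k-2}\le r$ entries of $\mu(f)$ exceed $M^{-3k}$, so all of these are deleted in forming $E_r$. The other deleted entries have sum at most $rM^{-3k}=M^{-k-1}$. Hence $E_r(\mu(f))$ is within $M^{-k-1}$ of $\sum_{j\ge k}f_jM^{-j}$, and the limit follows.
\end{proof}

It remains to remove the extra factor $g$. We build $w(P)$ copies of it into each atom $P$, so that every dissipative rule has a copy to spend.

\begin{theorem}[Completeness for entanglement]\label{thm:main}
Let $R$ be dissipative, let $W$ be a finite set of terms, and let $\varepsilon>0$. There is an entanglement model $p$ of $R$ such that, for all $u,v\in W$,
\begin{itemize}
\item if $u\vdash_R v$, then $p^u$ converts to $p^v$ by LOCC with certainty; and
\item if $u\nvdash_R v$, then every LOCC protocol converts $p^u$ to $p^v$ with probability less than $\varepsilon$.
\end{itemize}
In particular, $u\vdash_R v$ if and only if $p^u\to p^v$ in every entanglement model of $R$.
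\end{theorem}
\begin{proof}
Let $w$ witness that $R$ is dissipative. Choose $K\ge1$ with $\|u\|,w(u)\le K$ for all $u\in W$, and take $e_P$ and $g$ from Theorem~\ref{thm:alg}. Define $p_P=\pi(e_Pg^{w(P)})$, so that $p^u=\pi(e^ug^{w(u)})$.

Let $(a,b)\in R$. Since $w(a)-1\ge w(b)$, Lemma~\ref{lem:states}(1) and disposal give
\[
p^a=\pi(e^ag)\otimes\pi(g)^{\otimes(w(a)-1)}\;\to\;\pi(e^b)\otimes\pi(g)^{\otimes w(b)}=p^b
\]
for all large $M$. So $p$ is a model for all large $M$, and the first claim is soundness.

Now let $u,v\in W$ with $u\nvdash_R v$, and take $k$ from Theorem~\ref{thm:alg}(2). The coefficient of $z^k$ is zero in $e^ug^{w(u)}$ and positive in $e^vg^{w(v)}$. By Lemma~\ref{lem:states}(2), with $r=M^{2k-1}$, the ratio $E_r(p^u)/E_r(p^v)$ tends to zero. By Vidal's formula, so does the conversion probability. There are finitely many rules and finitely many pairs $u,v$, so one value of $M$ serves for all.
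\end{proof}

The restriction to finite $W$ is necessary, even with two atoms and no rules. If $p_P$ is a product state, then the unprovable $\mt\vdash P$ holds in the model. Otherwise the largest entry of $p_P^{\otimes n}$ tends to zero, and the unprovable $P^{\otimes n}\vdash Q$ holds for large $n$.

Call a conversion $p\to q$ \emph{irreversible} if $q\not\to p$.

\begin{corollary}\label{cor:patterns}
Let $R$ and $F$ be finite sets of pairs of terms. The following are equivalent.
\begin{enumerate}
\item There are bipartite pure states $p_P$ with an irreversible conversion $p^a\to p^b$ for every $(a,b)\in R$, and with $p^u\not\to p^v$ for every $(u,v)\in F$.
\item The set $R$ is dissipative, and $u\nvdash_R v$ for every $(u,v)\in F$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1). The nonnegative real weights $H(p_P)$ satisfy the finitely many strict inequalities $w(a)>w(b)$. So do nearby nonnegative rational weights, and we clear denominators. Unprovability follows from soundness.

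Assume (2). No provable inference increases $w$, so $b\nvdash_R a$ for each $(a,b)\in R$. Apply Theorem~\ref{thm:main} to all terms occurring in $R$ or $F$.
\end{proof}

\begin{corollary}
The following problem is PSPACE-complete. Given a finite set $R$ and terms $u,v$, decide whether $p^u\to p^v$ holds for all bipartite pure states that realize every rule of $R$ irreversibly.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:patterns}, the answer is yes exactly when $R$ is not dissipative or $u\vdash_R v$. Linear programming decides whether the inequalities $w(P)\ge1$ and $w(a)-w(b)\ge1$ have a solution, and if so finds one with polynomially many bits. Every vector in a chain from $u$ then has entries at most $w(u)$. We can thus guess the chain of Lemma~\ref{lem:chain} in polynomial space, and apply Savitch's theorem.

For hardness we add fuel to the standard simulation of a deterministic linear bounded automaton by a Petri net \cite{JLL}. Use atoms $H_{q,i}$ for state $q$ with the head at cell $i$, and $S_{i,\sigma}$ for symbol $\sigma$ in cell $i$. Add atoms $Y,F_0,\dots,F_m$, where $m$ is polynomially bounded and $2^m$ exceeds the number of configurations. Take the rules
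\[
H_{q,i}\otimes S_{i,\sigma}\otimes F_0\vdash H_{q',i'}\otimes S_{i,\sigma'},\qquad
H_{\mathrm{accept},i}\otimes F_0\vdash Y,\qquad
F_j\vdash F_{j-1}\otimes F_{j-1},
\]
with one rule of the first kind for each transition at each cell. They are dissipative, with $w(F_j)=3^j$ and all other weights zero. The initial configuration tensored with $F_m$ proves $Y$ exactly when the automaton accepts.
\end{proof}

Systems without disposal also have entanglement semantics, if we record lost weight in a waste state. Taking $R$ empty in the next result covers $\sysT$ itself.

\begin{corollary}
Let $R$ be dissipative, with $w(P)\ge1$ for every atom, and let $W$ be finite. There are bipartite pure states $p_P$ and $q$ such that, for $u,v\in W$, the inference $u\vdash v$ is provable in $\sysT[R]$ if and only if $w(u)\ge w(v)$ and $p^u\to p^v\otimes q^{\otimes(w(u)-w(v))}$.
\end{corollary}
\begin{proof}
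Add an atom $Z$ of weight zero, and replace each rule by $a\vdash b+(w(a)-w(b))Z$. The new set is dissipative. Its chains from $u$ end at the vectors $v'+(w(u)-w(v'))Z$, where an $R$-chain leads from $u$ to $v'$. Such a vector dominates $v+(w(u)-w(v))Z$ exactly when $v'\ge v$ and $w(v')\le w(v)$, that is, when $v'=v$. Apply Lemma~\ref{lem:chain} and Theorem~\ref{thm:main}, and put $q=p_Z$.
\end{proof}

\begin{example}\label{ex:copies}
Continuing Example~\ref{ex:intro}, let $S$ be any numerical semigroup, meaning a submonoid of $\N$ with finite complement. Take the rules $P^{\otimes n}\vdash Q^{\otimes n}$ for $n$ in a finite set of positive generators of $S$. They are dissipative, with $w(P)=1$ and $w(Q)=0$. By Lemma~\ref{lem:chain}, they prove $P^{\otimes n}\vdash Q^{\otimes n}$ exactly for $n\in S$. Let $W$ contain $P^{\otimes n}$ and $Q^{\otimes n}$ for the finitely many $n\notin S$. Theorem~\ref{thm:main} and soundness give states $p,q$ with
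\[
\{n\in\N: p^{\otimes n}\to q^{\otimes n}\}=S,
\]
and with conversion probability below $\varepsilon$ for every $n\notin S$.
\end{example}

\begin{example}\label{ex:catalysts}
Let $\mathcal U$ be any upward closed family of subsets of $\{1,\dots,n\}$. Write $C_I=\bigotimes_{i\in I}C_i$, and take the rules $X\otimes C_I\vdash Y\otimes C_I$ for $I\in\mathcal U$. Give $X$ weight one and all other atoms weight zero. If $I\notin\mathcal U$, no rule applies to $X\otimes C_I$. We obtain a pair of states and $n$ catalysts, such that the sets of catalysts that jointly enable the conversion are exactly the members of $\mathcal U$.
\end{example}

\begin{example}
In the resource theory of coherence, $\sum_i\sqrt{p_i}\,|i\rangle$ converts to $\sum_i\sqrt{q_i}\,|i\rangle$ by incoherent operations exactly when $p$ is majorized by $q$ \cite{WY,Zhu}. This is Nielsen's condition. All our statements about deterministic conversion therefore hold for pure coherent states as well.
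\end{example}

\section{Reversible conversions}\label{sec:rev}

For arbitrary $R$, the system $\sysT[R,\overline\Phi]$ is not complete for entanglement. For instance, the cloning rule $P\vdash P\otimes P$ forces $p_P$ to be a product state, but does not prove $\mt\vdash P$. Writing $A\equiv B$ for inference in both directions, we add two rules:
\begin{itemize}
\item (conservation) if $A\vdash B$, $C\vdash D$ and $B\otimes D\vdash A\otimes C$, then $B\vdash A$; and
\item (cancellation) if $A^{\otimes k}\otimes C\equiv B^{\otimes k}\otimes C$ for some $k\ge1$, then $A\vdash B$.
\end{itemize}
We write $\vdash^*_R$ for provability in the enlarged system.

\begin{proposition}\label{prop:sound}
If $u\vdash_R^*v$, then $p^u\to p^v$ in every entanglement model of $R$.
\end{proposition}
\begin{proof}
As entropy is additive, the assumptions of conservation force $H(p^A)=H(p^B)$. Together with $p^A\to p^B$, this gives $p^A=p^B$. In cancellation, the two interconvertible states are equal. The power sums $\sum_i p_i^n$ are positive and multiplicative under $\otimes$, so they agree on $p^A$ and $p^B$ for all $n\ge1$. Hence $p^A=p^B$.
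\end{proof}

Let $R$ be finite, and let $R^+$ consist of $R$ and the disposal pairs $(P,0)$. Let $\mathcal C\subseteq\Q^\Phi$ be the cone generated by the vectors $a-b$ for $(a,b)\in R^+$, and put $L=\mathcal C\cap(-\mathcal C)$. If a nonnegative combination of generators lies in the subspace $L$, then so does each generator with a positive coefficient. Also $\mathcal C/L$ is a pointed polyhedral cone, so some integer linear form $w$ vanishes on $L$ and is positive on $\mathcal C\setminus L$.

\begin{lemma}\label{lem:L}
If $u,v\in\N^\Phi$ and $u-v\in L$, then $u\vdash^*_Rv$.
\end{lemma}
\begin{proof}
First let $(a,b)\in R^+$ with $a-b\in L$. Then $k(b-a)=\sum_i(a_i-b_i)$ for some $k\ge1$ and pairs $(a_i,b_i)\in R^+$, with repetitions allowed. Put $c=(k-1)a+\sum a_i$ and $c'=(k-1)b+\sum b_i$. Then $c\vdash_R c'$ and $a+c=b+c'$, so conservation gives $b\vdash^*_Ra$.

In general, write $k(u-v)=\sum_i(a_i-b_i)$ in the same way. Each $a_i-b_i$ lies in $L$, so $a_i\equiv b_i$ by the first part. Therefore $ku+\sum b_i=kv+\sum a_i\equiv kv+\sum b_i$, and we apply cancellation.
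\end{proof}

\begin{definition}
A finite set $R$ is \emph{normal} if, for all $x\in\Z^\Phi$ and $k\ge1$, the condition $kx\in\N^\Phi+L$ implies $x\in\N^\Phi+L$.
\end{definition}

This says that $\N^\Phi$ modulo $L$ is a normal affine monoid. Dissipative sets are normal, since they have $L=0$. More generally, $R$ is normal whenever $L$ is spanned by atoms and differences of atoms. This includes any finite set of axioms $\vdash X$ and $Y\vdash\mt$ declaring terms freely available or disposable.

\begin{theorem}[Completeness with reversible rules]
Theorem~\ref{thm:main} holds for every normal $R$, with $\vdash^*_R$ in place of $\vdash_R$.
\end{theorem}
\begin{proof}
The cone $\Q_{\ge0}^\Phi+L$ is cut out by finitely many integer linear inequalities, and $w$ is nonnegative on it. Listing $w$ followed by these forms gives a linear map $\theta:\Z^\Phi\to\Z^n$ that vanishes on $L\cap\Z^\Phi$. By normality,
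\begin{equation}\label{eq:normal}
\theta(x)\ge0\quad\text{if and only if}\quad x\in\N^\Phi+L.
\end{equation}
Over $n$ new atoms, let $R'$ consist of the pairs $(\theta(a),\theta(b))$ with $(a,b)\in R$ and $a-b\notin L$. The first coordinate shows that $R'$ is dissipative.

We claim that $\theta(u)\vdash_{R'}\theta(v)$ implies $u\vdash^*_Rv$. Follow a chain given by Lemma~\ref{lem:chain}. Suppose it has reached $\theta(s)$, where $s\in\N^\Phi$ and $u\vdash^*_Rs$, and next uses $(\theta(a),\theta(b))$. Then $\theta(s-a)\ge0$, so \eqref{eq:normal} gives $c\in\N^\Phi$ with $s-a-c\in L$. By Lemma~\ref{lem:L} we have $s\vdash^*_Ra+c\vdash^*_Rb+c$, and the next vector of the chain is $\theta(b+c)$. At the end of the chain $\theta(s)\ge\theta(v)$, and the same argument gives $s\vdash^*_Rv+c\vdash^*_Rv$ for some $c$. This proves the claim.

Apply Theorem~\ref{thm:main} to $R'$ and $\theta(W)$ to get a model $q$, and put $p_P=q^{\theta(P)}$. Then $p^u=q^{\theta(u)}$. Rules of $R$ with $a-b\in L$ hold as equalities, and the others hold because $q$ is a model of $R'$. The claim gives the probability bound for unprovable inferences. Proposition~\ref{prop:sound} handles the provable ones.
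\end{proof}

\section{Thermodynamic Semantics}\label{sec:thermo}

A \emph{dichotomy} is a pair $(p,\gamma)$ of probability vectors on one finite set, with $\gamma$ strictly positive. We write $(p,\gamma)\to(p',\gamma')$ if one stochastic map sends $p$ to $p'$ and $\gamma$ to $\gamma'$. With the componentwise tensor product, dichotomies form a resource theory. Reading $\gamma$ as a Gibbs state gives the theory of classical athermality. For $\tau\ge0$, the quantity
\[
D_\tau(p,\gamma)=\sum_i\max(p_i-\tau\gamma_i,0)
\]
cannot increase under $\to$, because $\max(\cdot,0)$ is sublinear.

For $f\in\mathcal G$, let $\delta(f)$ be the dichotomy on $\{k:f_k>0\}$ given by
\[
p_k=\frac{f_kM^{-k}}{f(M^{-1})},\qquad \gamma_k=\frac{f_kM^{-3k}}{f(M^{-3})}.
\]
Then $\delta(f)\otimes\delta(f')$ and $\delta(ff')$ convert to each other. In one direction we add the two outcomes. In the other we send $k$ to $(i,k-i)$ with probability $f_if'_{k-i}/(ff')_k$. We also need the pure bit $\eta=((1,0),(\frac12,\frac12))$ on $\{0,1\}$.

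\begin{lemma}\label{lem:dich}
Let $f,f'\in\mathcal G$.
\begin{enumerate}
\item If $f\gg f'$, then $\delta(f)\otimes\eta\to\delta(f')$ for all sufficiently large $M$.
\item Fix $k\ge1$ and $m\ge0$, and put $\tau=M^{2k-1}$. Then $\lim_{M\to\infty}M^kD_\tau(\delta(f)\otimes\eta^{\otimes m})=f_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\delta(f)=(p,\gamma)$ and $\delta(f')=(p',\gamma')$. For $k\ge1$ with $f'_k>0$, put $\alpha_k=p'_k/p_k$. This tends to $f'_k/f_k<1$. Send the outcome $(k,0)$ to $k$ with probability $\alpha_k$, and otherwise to $0$. Send all other outcomes $(j,0)$ to $0$. This takes $p\otimes(1,0)$ to $p'$.

Under $\gamma\otimes(\frac12,\frac12)$, the mass sent so far to such a $k\ge1$ is $\alpha_k\gamma_k/2=(\frac12+o(1))\gamma'_k$. The mass sent to $0$ is at most $\frac12$, while $\gamma'_0$ tends to $1$. So for large $M$ the shortfalls from $\gamma'$ are nonnegative, and they sum to $\frac12$. Distributing each outcome $(j,1)$ in proportion to these shortfalls proves (1).

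For (2), we have $D_\tau=\sum_jp_j\max(1-2^{-m}\tau\gamma_j/p_j,\,0)$, where $\tau\gamma_j/p_j=(1+o(1))M^{2(k-j)-1}$. For large $M$ the terms with $j<k$ vanish, and those with $j\ge k$ equal $(f_j+o(1))M^{-j}$.
\end{proof}

\begin{theorem}[Completeness for athermality]
Let $R$ be dissipative and let $W$ be a finite set of terms. There is a model $\rho$ of $R$ in dichotomies such that, for all $u,v\in W$, we have $\rho^u\to\rho^v$ if and only if $u\vdash_Rv$.
\end{theorem}
\begin{proof}
Take $w$, $e_P$ and $g$ as in the proof of Theorem~\ref{thm:main}. Put $\zeta=\delta(g)\otimes\eta$ and $\rho_P=\delta(e_P)\otimes\zeta^{\otimes w(P)}$. For $(a,b)\in R$ and large $M$, Lemma~\ref{lem:dich}(1) gives
\[
\rho^a\to\delta(e^ag)\otimes\eta\otimes\zeta^{\otimes(w(a)-1)}\to\delta(e^b)\otimes\zeta^{\otimes w(b)}\to\rho^b.
\]
So $\rho$ is a model, and provable inferences hold in it.

Let $u,v\in W$ with $u\nvdash_Rv$. Take $k$ from Theorem~\ref{thm:alg}(2), and put $\tau=M^{2k-1}$. The dichotomy $\rho^u$ is interconvertible with $\delta(e^ug^{w(u)})\otimes\eta^{\otimes w(u)}$, and likewise for $v$. By Lemma~\ref{lem:dich}(2), $M^kD_\tau(\rho^u)$ tends to zero, while $M^kD_\tau(\rho^v)$ has a positive limit. Hence $\rho^u\not\to\rho^v$ for large $M$. As before, one $M$ serves for all rules and pairs.
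\end{proof}

\begin{example}
The rule sets of Examples~\ref{ex:copies} and~\ref{ex:catalysts} now have models in dichotomies. In statistical terms, for every numerical semigroup $S$ there are two binary experiments with the following property: $n$ independent samples of the first dominate $n$ samples of the second, in Blackwell's sense, exactly when $n\in S$.
\end{example}

\end{document}
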